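\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}

\title{Slope stability of Fano varieties along subschemes of dimension at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
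\maketitle

\begin{abstract}\noindent
We classify the closed subschemes of dimension at most one in the smooth locus of a $\Q$-Fano variety $X$ along which $(X,-K_X)$ fails to be slope stable. There are exactly four such pairs in each dimension $n\geq 2$. In all of them $X$ is smooth, and the subscheme is a reduced point or a smooth rational curve.
\end{abstract}

\section{Introduction}

This paper extends Fujita's classification \cite{F1} of the smooth curves which destabilize a Fano manifold. We remove every hypothesis on the curve, and we allow the ambient variety to be singular away from it.

The slope stability of Ross and Thomas \cite{RT} tests a polarized variety against all of its closed subschemes. Hwang, Kim, Lee and Park \cite{HKLP} found the possible normal bundles of a smooth destabilizing curve in a Fano manifold of dimension $n\geq 3$. Fujita \cite[Theorem 1.1]{F1} then showed that only three pairs occur. Destabilizing divisors were studied in \cite{F2}. Results for arbitrary subschemes have been obtained for special varieties: Panov and Ross \cite{PR} treat smooth surfaces, and Odaka and Okada \cite{OO} treat birationally superrigid Fano manifolds of index one with $|-K_X|$ free.

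In the following theorem $Z$ may be singular, reducible, disconnected or nonreduced, and it may have isolated or embedded points.

\begin{thm}[Main Theorem]\label{main}
Let $X$ be a $\Q$-Fano variety of dimension $n\geq 2$. Let $Z\subset X$ be a nonempty closed subscheme with $\dim Z\leq 1$ which lies in the smooth locus of $X$.
\begin{enumerate}[$(1)$]
\item $(X,-K_X)$ fails to be slope stable along $Z$ exactly when $Z$ is reduced and $(X,Z)$ is one of
\[
(\pr^n,\text{pt}),\quad(\pr^n,\text{line}),\quad(\pr^1\times\pr^{n-1},\pr^1\times\text{pt}),\quad(\Bl_{\pr^{n-2}}\pr^n,\text{excp.line}).
\]
\item It fails to be slope semistable along $Z$ exactly in the last case.
\end{enumerate}
As in \cite{F1}, \emph{excp.line} means a curve contracted by $\Bl_{\pr^{n-2}}\pr^n\to\pr^n$.
\end{thm}

The proof in \cite{F1} starts from the fact that the blow up along a smooth destabilizing curve is a Fano manifold. For a general $Z$ we have no control over the singularities of the blow up. We therefore split the slope inequality into contributions from the Rees valuations of $Z$. The key step, Proposition \ref{key}, shows that a contribution is positive unless it comes from a generically reduced component of $Z$. Its proof combines multiplier ideals with deformations of rational curves, including double lines. Section \ref{examples} shows that neither remaining hypothesis on $Z$ can simply be dropped.

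\smallskip

\noindent\textbf{Notation and terminology.}
The ground field is $\C$. A \emph{$\Q$-Fano variety} is a projective klt variety $X$ with $L:=-K_X$ ample. Pullbacks of $L$ are also written $L$. Curves are integral and projective unless stated otherwise, and the \emph{degree} of a curve $R$ is $(L\cdot R)$. We use \cite{KM} for vanishing and contraction theorems, \cite{Ko} for deformation theory and \cite{La} for multiplier ideals.

Until Section \ref{examples}, $X$ and $Z$ are as in Theorem \ref{main}, and $I$ is the ideal of $Z$. For a point or a curve $\Xi\subset Z$ we put
\[
k(\Xi):=n-\dim T_yZ\qquad(y\in\Xi\text{ general}),
\]
and $\lct_\Xi(I)$ is the log canonical threshold at the generic point of $\Xi$.

\section{Preliminaries}

We first recall slope stability and express it in terms of Rees valuations.

Let $E$ be the Cartier divisor defined by $I$ on $\Bl_ZX$. The \emph{Seshadri constant} $\epsilon=\epsilon(Z)$ is the largest $c$ for which $L-cE$ is nef. For $x\in\Q$ and sufficiently divisible $j$, write
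\[
\chi(\Bl_ZX,j(L-xE))=a_0(x)j^n+a_1(x)j^{n-1}+\cdots,
\]
and put $\tilde a_i(x):=a_i(0)-a_i(x)$.

\begin{definition}
$(X,-K_X)$ is \emph{slope stable} (resp.\ \emph{slope semistable}) along $Z$ if
\[
\xi_c(Z):=2(n-1)!\int_0^c\Bigl(\tilde a_1(x)+\frac{\tilde a_0'(x)}{2}-\frac n2\tilde a_0(x)\Bigr)dx
\]
is positive (resp.\ nonnegative) for every $c\in(0,\epsilon]$.
\end{definition}

This is the convention of \cite{HKLP,F1}. In \cite{RT}, strict inequality at $c=\epsilon$ is required only under a semiampleness condition. Our four pairs satisfy that condition, so Theorem \ref{main} holds in both conventions.

If $g\colon\Gamma\to X$ is a morphism from a smooth curve with $g(\Gamma)\not\subset Z$, then
\begin{equation}\label{sesh}
\deg g^*L\geq\epsilon\cdot\operatorname{length}(g^{-1}Z).
\end{equation}
We also have $\epsilon(Z')\geq\epsilon(Z)$ for each connected component $Z'$ of $Z$.

Let $\hat X$ be the normalization of $\Bl_ZX$, and denote the pullback of $E$ again by $E$. Its prime components $F$ are the \emph{Rees divisors} of $Z$, and the image of $F$ in $X$ is its \emph{center}. When $F$ is fixed, we write $v:=\ord_F$ and $m:=v(I)$, and $A$ denotes the log discrepancy of $F$ over $X$. For $c\in(0,\epsilon]$ put
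\[
\xi_c(F):=\int_0^c(A+m-1-mx)\bigl(F\cdot(L-xE)^{n-1}\bigr)dx.
\]
The next lemma is a form of estimates of Odaka and Sano \cite{OS}; see also \cite[Section 2]{OO}.

\begin{lemma}\label{mean}
\begin{enumerate}[$(1)$]
\item $\xi_c(Z)\geq\sum_F\xi_c(F)$, with equality if $\Bl_ZX$ is normal.
\item If $\xi_c(F)\leq0$, then $cm\geq\frac{n+1}{n}(A+m-1)$. The inequality is strict if the center of $F$ is a curve.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By asymptotic Riemann--Roch, for $0\leq x\leq\epsilon$ we have
\[
n!\,a_0(x)=(L-xE)^n,\qquad 2(n-1)!\,a_1(x)\leq\bigl(-K_{\hat X}\cdot(L-xE)^{n-1}\bigr).
\]
The difference in the second formula is the $(L-xE)$-degree of an effective $(n-1)$-cycle supported on the nonnormal locus of $\Bl_ZX$. That cycle is exceptional over $X$, so the difference vanishes at $x=0$. Now use $K_{\hat X}+L+E-xE=\sum_F(A+m-1-mx)F$.

(2) Write $L-xE$ as a convex combination of $L$ and $L-cE$. Since $L^2\cdot F\equiv0$, we get
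\[
\bigl(F\cdot(L-xE)^{n-1}\bigr)=b_0x^{n-1}+b_1(c-x)x^{n-2}.
\]
Here $b_0,b_1\geq0$ are not both zero, and $b_1>0$ if the center is a curve. As densities on $[0,c]$, the two terms have barycenters $\frac{n}{n+1}c$ and $\frac{n-1}{n+1}c$.
\end{proof}

Let $(\Lambda,\fm)$ be the local ring of $X$ at the generic point of the center of $F$, and let $r:=\dim\Lambda\in\{n-1,n\}$. For a regular system of parameters $x_1,\dots,x_r$ one has
\begin{equation}\label{disc}
A\geq v(x_1)+\dots+v(x_r),
\end{equation}
with equality only if $v$ is monomial in these parameters. We call $F$ \emph{simple} if $I\Lambda=\fm$. In that case $m=1$ and $A=r$.

\begin{lemma}\label{rees}
\begin{enumerate}[$(1)$]
\item Let $\fb\supset I\Lambda$ be generated by part of a regular system of parameters. If $F$ is not simple, then $v(\fb)<m$. In particular $m\geq2$.
\item $v(x)\leq m$ for every $x\in\fm\setminus\fm^2$.
\end{enumerate}
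\end{lemma}

\begin{proof}
The residues of the quotients $f/g$, where $f,g\in I\Lambda$ and $v(g)=m$, generate a field of transcendence degree $r-1$ over $\Lambda/\fm$. Hence, for any ideal $\fb\supset I\Lambda$ with $v(\fb)=m$, the center of $v$ in the closed fiber of $\Bl_\fb\operatorname{Spec}\Lambda$ has dimension $r-1$.

In (1), the equality $v(\fb)=m$ would therefore force $\fb=\fm$ and $v=\ord_\fm$. By the first sentence the linear parts of $I\Lambda$ would span $\fm/\fm^2$, so $F$ would be simple.

In (2), suppose $v(x)>m$ and take $\fb=I\Lambda+(x)$. Write $\hat\Lambda=\Lambda'[[x]]$ and $\fb\hat\Lambda=(x)+\fb'\hat\Lambda$ with $\fb'\subset\Lambda'$. The homogeneous coordinate $x$ vanishes on the center of $v$. So this center embeds in the closed fiber of $\Bl_{\fb'}\operatorname{Spec}\Lambda'$, whose dimension is at most $r-2$. This is a contradiction.
\end{proof}

\begin{lemma}\label{curve}
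Let the center of $F$ be a smooth rational curve $C$ of degree $\ell$, and assume that $I\Lambda$ is generated by $n-1$ elements. Put $\sE:=(I\otimes\sO_C)/\text{torsion}$ and $p:=-\deg\sE$.
\begin{enumerate}[$(1)$]
\item If $\sO_{\pr^1}(-a)$ is a quotient of $\sE$, then $\ell\geq\epsilon a$.
\item If $A+m-1=(n-1)m$, then $\xi_c(F)$ is a positive multiple of
\[
(n-1)(\ell-p)\Bigl(1-\frac cn\Bigr)+p\,\beta(c),\qquad\beta(c):=n-1-\frac{2(n-1)}{n}c+\frac{c^2}{n+1}.
\]
Moreover $\beta(c)>0$ for all $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The only component of the support of $E\subset\Bl_ZX$ which dominates $C$ is $\pr(\sE)$, and $-E$ restricts to $\sO(1)$ on it. This gives (1). The map $F\to\pr(\sE)$ is finite, so $(F\cdot(L-xE)^{n-1})$ is a positive constant times $x^{n-2}((n-1)\ell-px)$. Integrating against $n-1-x$ gives the formula in (2). The discriminant of $\beta$ is negative.
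\end{proof}

We will use two standard facts about multiplier ideals. For a divisorial valuation $w$ with log discrepancy $A(w)$,
\begin{equation}\label{mult}
w(\sJ(I^s))>s\,w(I)-A(w).
\end{equation}
At the generic point of a curve $R\subset Z$, the ideal $I$ contains $k(R)$ independent parameters and a power of the maximal ideal. Hence
\begin{equation}\label{lct}
k(R)\leq\lct_R(I)\leq n-1,\quad\text{and }k(R)<\lct_R(I)\text{ if }k(R)<n-1.
\end{equation}

We also need three known theorems.

\begin{thm}[{\cite[Theorem 2]{LZ}}]\label{LZ}
If $\epsilon(\{x\})>n$ for a smooth point $x$ of an $n$-dimensional $\Q$-Fano variety $X$, then $X\simeq\pr^n$.
\end{thm}

\begin{thm}[{\cite[Theorem 3.1]{An}, \cite[Theorem 4.1]{AW}}]\label{ando}
Let $f\colon V\to B$ be a projective morphism from a smooth variety with $f_*\sO_V=\sO_B$. Assume that $-K_V$ is $f$-ample and that all fibers have dimension one. Then $B$ is smooth, and every scheme-theoretic fiber is isomorphic to a plane conic.
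\end{thm}

\begin{thm}[{\cite[XIII, Th\'eor\`eme 2.1]{SGA}}]\label{conn}
Let a germ be defined by $e$ equations in a smooth germ of dimension $d+e$. If it is the union of two proper closed subsets, then their intersection has dimension at least $d-1$.
\end{thm}

\section{Subschemes with large Seshadri constants}

This section contains the geometric tools. The first is obtained by the tie-breaking method of Kawamata and Shokurov.

\begin{lemma}\label{chain}
There are ideals $\sO_X=J_0\supsetneq J_1\supsetneq\dots\supsetneq J_N$, numbers $s_1\leq\dots\leq s_N<\epsilon$ and subvarieties $C_i=\operatorname{Supp}(J_{i-1}/J_i)\subset Z$ with the following properties.
\begin{enumerate}[$(1)$]
\item For $0\leq s<\epsilon$ we have $\sJ(I^s)=J_i$, where $i=\#\{j\mid s_j\leq s\}$. In particular $\lct_{C_i}(I)\leq s_i$.
\item For $i\geq1$ we have $H^0(\sO_X/J_i)=\C$ and $H^1(\sO_X/J_i)=0$. Hence $V(J_i)$ is connected and has no embedded points, $H^1(\sO_W)=0$ for each closed subscheme $W\subset V(J_i)$, and every curve in $V(J_i)$ is smooth and rational.
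\item For $i\geq2$, $C_i$ is a curve, $J_{i-1}/J_i$ is a direct sum of copies of $\sO_{C_i}(-1)$, and $(\epsilon-s_i)(L\cdot C_i)\leq\epsilon$.
\item If $\epsilon>\lct(I)+1$, then $N\geq2$, $s_1=\lct(I)$, $C_1$ is a curve, $J_1=I_{C_1}$, and $(\epsilon-s_1)(L\cdot C_1)\leq2\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu\colon Y\to X$ be a composite of smooth blow ups over $Z$ such that $I\sO_Y=\sO_Y(-G)$, where $G=\sum m_jG_j$ has simple normal crossing support. Choose $\Delta=\sum\delta_jG_j$ with $\delta_j\in\Q_{>0}$ such that $L-\Delta$ is ample and the numbers $\delta_j/m_j$ are distinct. For small $\eta\in\Q_{>0}$ put
\[
D_s:=\lceil K_{Y/X}-sG-\eta\Delta\rceil.
\]
The coefficient of $G_j$ drops by one at $s=(b-\eta\delta_j)/m_j$ for $b=1,2,\dots$. We consider the drops with $b/m_j<\epsilon$. For small $\eta$ they occur at distinct values $s<(1-\eta)\epsilon$, before all other drops. Their order is independent of $\eta$ and refines the order of the numbers $b/m_j$. Keep only the drops at which $\mu_*\sO_Y(D_s)$ changes. At the $i$-th of them, let $J_i$ be the new ideal, $s_i:=b/m_j$ and $C_i:=\mu(G_j)$. Then (1) holds.

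We have $D_s\sim_\Q K_Y+\Theta_s+H_s$, where $\Theta_s$ is supported on $G$ with coefficients in $[0,1)$, and
\[
H_s=\eta(L-\Delta)+\frac s\epsilon(L-\epsilon G)+\Bigl(1-\eta-\frac s\epsilon\Bigr)L
\]
is ample. By Kawamata--Viehweg vanishing, $\sO_Y(D_s)$ has no higher direct images and no higher cohomology. So all cohomology groups of $J_i$ vanish for $i\geq1$. Since $H^1(\sO_X)=0$, this gives (2).

If the $i$-th change occurs at $s$, then
\[
J_{i-1}/J_i=\mu_*\sO_{G_j}(D_s+G_j),
\]
which is a nonzero torsion free sheaf on $C_i$. For $i\geq2$ it has no cohomology. Hence $C_i$ is a curve and the sheaf is a sum of copies of $\sO(-1)$.

Suppose that $C_i$ is a curve, and let $a<(1-s_i/\epsilon)(L\cdot C_i)$ be an integer. For small $\eta$ the divisor $H_s|_{G_j}-\mu^*\sO_{C_i}(a)$ is ample. As $G_j$ does not occur in $\Theta_s$, adjunction and vanishing on $G_j$ give $H^1((J_{i-1}/J_i)(-a))=0$. For $i\geq2$ this fails when $a=1$, which proves (3).

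For (4), let the first change occur at $s$ along $G_j$. Then $D_s+G_j$ is effective and does not contain $G_j$. Since $D_{s+1}=D_s-G$, the ideal $I$ lies in $\mu_*\sO_Y(D_{s+1}+G_j)$ but not in $\mu_*\sO_Y(D_{s+1})$. So $C_1=C_i$ for some $i\geq2$, and $C_1$ is a curve. Now $J_0/J_1=\sO_{C_1}$, and the vanishing above fails for $i=1$, $a=2$.
\end{proof}

The case of (1) below in which $\Xi$ is a point is an argument of \cite{HKLP}.

\begin{lemma}\label{deform}
Let $R\subset Z$ be a smooth rational curve of degree $\ell$. Let $\Xi$ be a point of $R$, or a curve in $Z$ other than $R$ which meets $R$.
\begin{enumerate}[$(1)$]
\item If $\ell+\dim\Xi\geq3$, then $\ell\geq\epsilon$.
\item If $\ell+\dim\Xi\geq k(\Xi)+3$, then $\ell\geq2\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\iota\colon\pr^1\to X$ parametrize $R$, with $x:=\iota(0)\in\Xi$. The scheme $\operatorname{Hom}(\pr^1,X)$ has dimension at least $\ell+n$ at $\iota$. The nearby maps $g$ with $g(0)\in\Xi$ and with image in $Z$ are the reparametrizations of $\iota$ fixing $0$. They form a family of dimension two.

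In (1), the condition $g(0)\in\Xi$ leaves dimension at least three. So one of its solutions has image not contained in $Z$, and \eqref{sesh} applies.

In (2), if $k(x)<k(\Xi)$ we replace $\Xi$ by $x$. We may thus assume that the spaces $T_yZ$, $y\in\Xi$, form a vector bundle $\Sigma$ near $x$. It has codimension $n+k(\Xi)-\dim\Xi$ in the total space of $T_X$, and it contains $\iota'(0)$. So the condition $g'(0)\in\Sigma$ leaves dimension at least three. For its solutions $g^{-1}Z$ has length at least two, and \eqref{sesh} applies again.
\end{proof}

Curves of degree at most two need a different argument.

\begin{lemma}\label{conic}
Let $T$ lie in the smooth locus of $X$ and be one of the following:
\begin{enumerate}[$(a)$]
\item a smooth rational curve of degree two;
\item two smooth rational curves of degree one meeting transversally at one point;
\item a smooth rational curve of degree one with $H^0(\sN_{T|X}(-1))\neq0$.
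\end{enumerate}
Assume that only finitely many curves of degree at most two meet $T$. Then an analytic neighborhood of $T$ is a conic bundle with fibers of degree two, and one fiber is supported on $T$.
\end{lemma}

\begin{proof}
Let $\tau$ be the cycle $T$ in cases $(a)$ and $(b)$, and the cycle $2T$ in case $(c)$. We first find a subvariety $\mathcal K\ni\tau$ of the Chow variety, of dimension at least $n-1$, whose general member is reduced and connected with rational components. In cases $(a)$ and $(b)$ it comes from the Hilbert scheme, since $\chi(\sN_{T|X})=n-1$.

Consider case $(c)$. Rational curves of degree one in the smooth locus do not cover $X$. Together with the finiteness assumption, this shows that the deformations of $T$ have dimension at most $n-2$. For a binary quadratic form $q\in\C^3$, let
\[
\Gamma_q:=\{y^2=q(x_0,x_1)\}\subset\pr^2,
\]
and let $g_q\colon\Gamma_q\to\pr^1=T\subset X$ be the projection. Let $\sM$ be the germ at $(0,g_0)$ of the scheme of pairs $(q,\,g\colon\Gamma_q\to X)$. We have $\chi(g_0^*T_X)=n+2$. So $\sM$ is defined by $e=h^1(g_0^*T_X)$ equations in a smooth germ of dimension $n+5+e$ (see \cite[Section I.2]{Ko}).

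Write $\sM=\sM_0\cup\sM_1$, where $\sM_0=\{q=0\}$ and $\sM_1$ is the closure of $\{q\neq0\}$. The maps $g_q$ show that $\sM_0\neq\sM$. Suppose that the cycle $g_*\Gamma_q$ is nonreduced whenever $q\neq0$. Then it equals $2T'$ for a deformation $T'$ of $T$, and $g$ factors through $T'$ because $\Gamma_q$ is reduced. Passing to limits, every map in $\sM_1$ factors through a deformation of $T$. The maps $\Gamma_0\to\pr^1$ near $g_0$ have dimension $h^0(\sO(2)\oplus\sO(1))=5$. Hence
\[
\dim(\sM_0\cap\sM_1)\leq(n-2)+5=n+3.
\]
On the other hand, by $(c)$ there is a section of $T_X|_T(-1)$ which is not tangent to $T$. Its small multiples give maps $\Gamma_0\to X$ which do not factor through their reduced image $T$. So $\sM_1\neq\sM$, and Theorem \ref{conn} is violated.

Therefore some component of $\sM$, of dimension at least $n+5$, has a general member with $q\neq0$ and $g_*\Gamma_q$ reduced. Its map to the Chow variety has general fibers of dimension at most six. Indeed, smooth conics $\Gamma_q$ have three parameters and a three-dimensional automorphism group, while for line pairs these numbers are two and four. This gives $\mathcal K$.

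Let $B$ be the normalization of $\mathcal K$ and let $0\in B$ lie over $\tau$. Let $V\subset B\times X$ be the support of the universal cycle $(T_b)_{b\in B}$, with projections $f\colon V\to B$ and $h\colon V\to X$. By the finiteness assumption we may shrink $B$ so that all $T_b$ lie in the smooth locus and $T_b\cap T=\emptyset$ for $b\neq0$. Then $h$ is quasi-finite along $f^{-1}(0)$. So $\dim B=n-1$ and every component of $V$ dominates $X$. Hence a general $T_b$ has no component of degree one, and it is irreducible.

Take a small relatively compact Stein neighborhood $B'$ of $0$, and a connected neighborhood $U$ of $T$ in the smooth locus which misses $h(f^{-1}(\partial B'))$. Then $V':=h^{-1}(U)\cap f^{-1}(B')$ is finite over $U$. Let $(b,x)$ and $(b',x)$ be points of $V'$ over a general point $x$ close to $T$. We have $T_b\subset U$, so $h^{-1}(T_b)\cap V'$ is compact, and it lies over a finite subset of $B'$. It is one-dimensional at $(b',x)$, where $h$ is \'etale. Hence $T_{b'}=T_b$ and $b'=b$. Thus $V'\to U$ has degree one and is an isomorphism. After shrinking $B$, the map $h$ is \'etale and $-K_V=h^*L$. Now apply Theorem \ref{ando}.
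\end{proof}

The last lemma follows the method of Liu and Zhuang \cite{LZ} for points. For submanifolds with trivial normal bundle, compare \cite{LM} and \cite[Appendix B]{LMZ}. The estimate for contracted curves is Mori's \cite{Mo}.

\begin{lemma}\label{nef}
Let $Z$ be a smooth rational curve, or the reduced union of two such curves meeting transversally at one point. Assume that $I/I^2$ is nef and $\epsilon>n-1$. Then $\epsilon=n$, and $(X,Z)$ is one of the last two pairs of Theorem \ref{main}.
\end{lemma}

\begin{proof}
Along $E$, the blow up $\hat X=\Bl_ZX$ is smooth or has local equation $x_1x_2=x_3x_4$. So it is klt, and $-K_{\hat X}=L-(n-2)E$ is ample. Hence $L-\epsilon E$ defines a nontrivial contraction $\phi\colon\hat X\to Y$. Over $Y$ we have $-K_{\hat X}\equiv tE$ with $t=\epsilon-n+2>1$, so $E$ is $\phi$-ample.

Since $I/I^2$ is nef, $L-\epsilon E$ is ample on $E$. Thus $\phi|_E$ is finite, and the fibers of $\phi$ have dimension at most one. As $R^1\phi_*\sO_{\hat X}=0$, every contracted curve $\Gamma$ is isomorphic to $\pr^1$. It meets $E$ and is not contained in $E$, so it is not contained in the singular locus of $\hat X$.

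Write $(\omega_{\hat X}\otimes\sO_\Gamma)/\text{torsion}=\sO_{\pr^1}(b)$. For divisible $j$, the map $\omega_{\hat X}^{\otimes j}\to\sO(jK_{\hat X})$ shows that $b\leq(K_{\hat X}\cdot\Gamma)\leq-t<-1$. If $\phi$ were birational, then $R^1\phi_*\omega_{\hat X}=0$ would give $b\geq-1$. So $\phi$ is of fiber type.

A general fiber satisfies $t(E\cdot\Gamma)=2$. Hence $(E\cdot\Gamma)=1$ and $\epsilon=n$. The finite map $E\to Y$ has degree one and $Y$ is normal, so it is an isomorphism. In particular $Z$ is irreducible and $Y$ is smooth. Since $\hat X$ is Cohen--Macaulay, $\phi$ is flat with Cohen--Macaulay fibers of $E$-degree one. So it is a $\pr^1$-bundle.

The sequence $0\to\sO_Y\to\phi_*\sO(E)\to\sO_E(E)\to0$ splits, because $H^1(\sO_E(-E))=H^1(I/I^2)=0$. Therefore $(X,Z)$ is determined by $I/I^2$. This bundle is nef of degree $2-(L\cdot Z)\leq1$, so it is $\sO^{\oplus n-1}$ or $\sO^{\oplus n-2}\oplus\sO(1)$. The two pairs in the statement have these conormal bundles and Seshadri constant $n$ (cf.\ \cite[Section 3]{F1}).
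\end{proof}

\section{Proof of the Main Theorem}

We now prove the key positivity statement and deduce Theorem \ref{main} from it.

\begin{proposition}\label{key}
If a Rees divisor $F$ is not simple, then $\xi_c(F)>0$ for all $c\in(0,\epsilon]$.
\end{proposition}

\begin{proof}
Suppose $\xi_c(F)\leq0$. Put $\sigma:=1$ if the center of $F$ is a point, and $\sigma:=0$ otherwise. By Lemma \ref{mean},
\begin{equation}\label{bad}
\epsilon m\geq\frac{n+1}{n}(A+m-1),\quad\text{strictly if }\sigma=0.
\end{equation}
Since $m\geq2$ and $A\geq n-1+\sigma$, this gives
\begin{equation}\label{plusone}
\epsilon m>A+m.
\end{equation}
So $\epsilon>\lct(I)+1$, and Lemma \ref{chain}(4) applies. Put
\[
C:=C_1,\qquad\ell:=(L\cdot C),\qquad k:=k(C),\qquad u:=v(I_C),
\]
where $u=0$ if the center of $F$ is not contained in $C$. By \eqref{lct}, Lemma \ref{rees}(1) and \eqref{disc},
\[
\epsilon>s_1+1\geq k+1,\qquad u<m,\qquad(n-1)u\leq A.
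\]
For $s<s_2$ we have $\sJ(I^s)\supset I_C$. So \eqref{mult} gives
\begin{equation}\label{second}
s_2\,w(I)\leq A(w)+w(I_C)
\end{equation}
for every divisorial valuation $w$. In particular $s_2m\leq A+u$. Note also that $C_2$ meets $C$, since $V(J_2)$ is connected.

\medskip
\noindent\textbf{Case 1: $\ell\geq3$.}
Lemma \ref{chain}(4) gives $\ell<2\epsilon$. By Lemma \ref{deform}, for every $x\in C$ we have
\[
k+1<\epsilon\leq\ell\leq k(x)+2\leq k+2.
\]
Hence $k(x)=k=\ell-2\geq1$. So the image of $I$ in $I_C/I_C^2$ is a subbundle $K$ of rank $k$. Its quotient $Q=I_C/(I+I_C^2)$ has rank $q:=n-1-k$. Lemma \ref{deform}(2) also shows that
\begin{equation}\label{other}
k(R)\geq k+1\quad\text{for every curve $R\neq C$ in $Z$ which meets $C$.}
\end{equation}

We claim that $\epsilon\leq s_2+1$. If $C_2=C$, this follows from Lemma \ref{chain}(3) and $\epsilon\leq\ell$. Otherwise $s_2\geq k+1\geq\epsilon-1$ by \eqref{other} and \eqref{lct}.

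Thus $\epsilon m\leq A+m+u$. By \eqref{plusone} we get $u\geq1$, so the center of $F$ lies in $C$. Then $q\geq1$ because $u<m$. Moreover
\[
A+m\leq n(u+1)+\sigma,\qquad km+qu+\sigma\leq A<(k+1)m.
\]
These three inequalities follow respectively from \eqref{bad}, from \eqref{disc}, and from \eqref{plusone} with $\epsilon\leq k+2$. Since $n=k+1+q$, they yield
\[
(k+1)\bigl((q-1)u+\sigma\bigr)\leq(k+1)(m-u-1)\leq q.
\]
Hence $\sigma=0$, and either $q=1$ and $m=u+1$, or $(q,k,u,m)=(2,1,1,3)$.

\emph{Suppose $q=1$}, so that $\ell=n$. Then $I\Lambda=(x_1,\dots,x_{n-2},y^j)$ for suitable parameters. The only Rees valuation of this ideal is monomial with weights $(j,\dots,j,1)$. So $u=1$, $m=j=2$ and $A=2n-3$, and both parts of Lemma \ref{curve} apply.

Since $\ell<2\epsilon$, all summands of $\sE$ and of its quotient $K$ have degree at least $-1$. This gives $p\leq n-1$ and $\deg Q=2-n-\deg K\leq0$. On the other hand, $\sE$ is a subsheaf of full rank in $(I+I_C^2)\otimes\sO_C$, which is an extension of $K$ by $Q^{\otimes2}$. So $-p\leq2-n+\deg Q<0$. We now have $0<p<\ell$ and $c\leq\epsilon\leq n$. Lemma \ref{curve}(2) gives $\xi_c(F)>0$, a contradiction.

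\emph{Suppose $(q,k,u,m)=(2,1,1,3)$.} Then $n=4$ and $A=5$. By \eqref{bad} we have $\epsilon>35/12$, so $s_2>23/12$. Choose parameters $x,y_1,y_2$ of $\Lambda$ with $x\in I$. Equality holds in \eqref{disc}, so $v$ is monomial with weights $(3,1,1)$. In the completion of $\Lambda$ we can write $I=(x)+I'$, where $I'$ is an ideal of order three in $y_1,y_2$ alone.

Assume that the cubic terms of all elements of $I'$ have a multiple root. By Bertini's theorem they share one. After a linear change, $I'\subset y_2^2(y_1,y_2)+(y_1,y_2)^4$. Then \eqref{second} for the weights $(8,2,3)$ gives $s_2\leq15/8<23/12$, which is false.

So the cubic term of some $g\in I'$ has distinct roots. Blowing up $(y_1,y_2)$ gives a log resolution of $xg$, and we find
\[
y_1,y_2\in\sJ((xg)^{s/2})\subset\sJ(I^s)\qquad(s<2).
\]
Also $I\subset\sJ(I^2)$, because $s_1>1$ by \eqref{lct}. Hence $\sJ(I^s)\Lambda\supset\fm$ for all $s<2$. As $I\Lambda$ is $\fm$-primary, this implies $\sJ(I^2)\Lambda\supset\fm^2$. Together with \eqref{mult} for $v$, we obtain $\sJ(I^2)\Lambda=(x)+\fm^2$.

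The scheme $V(\sJ(I^2))$ is connected and has no embedded points. By \eqref{other} and \eqref{lct} it is supported on $C$. Therefore $\sJ(I^2)=I+I_C^2$, and Lemma \ref{chain}(2) gives $\chi(Q)=0$, that is, $\deg Q=-2$.

Now let $W$ be defined by $I+I_C^3=\{v\geq3\}$. Then
\[
\chi(\sO_W)=\chi(\sO_C)+\chi(Q)+\chi(S^2Q)=1+0-3<0.
\]
But $W\subset V(\sJ(I^{7/3}))$ by \eqref{mult}, and $7/3<\epsilon$. So $H^1(\sO_W)=0$, a contradiction.

\medskip
\noindent\textbf{Case 2: $\ell\leq2$.}
We first check that $\epsilon>s_2+1/2$. Since $A+m-1\geq nu$, the inequality \eqref{bad} gives $\epsilon m\geq A+u+m-1$. This suffices if $m\geq3$. If $m=2$, then $u\leq1$ and we use \eqref{plusone}.

Put $T:=C$ if $\ell=2$, and $T:=C\cup C_2$ if $\ell=1$. Then $T$ has one of the forms in Lemma \ref{conic}. This is clear for $\ell=2$. If $\ell=1$ and $C_2=C$, then $\sO_C(-1)$ is a quotient of $I_C/I_C^2$ by Lemma \ref{chain}(3), so $T$ has form $(c)$. If $\ell=1$ and $C_2\neq C$, the two curves meet transversally at one point because $H^1(\sO_T)=0$. Were $(L\cdot C_2)\geq2$, Lemma \ref{deform} with $\Xi=C$ would give first $(L\cdot C_2)\geq\epsilon>k+1$ and then $(L\cdot C_2)\geq2\epsilon$. This contradicts Lemma \ref{chain}(3), as $\epsilon-s_2>1/2$. So $T$ has form $(b)$.

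\begin{claim}\label{claim}
Let $s_2\leq s<\epsilon$ and $W:=V(\sJ(I^s))$. Assume that every curve of degree at most two which meets $W$ lies in $Z$. Then $W$ is contained in a subscheme $T_0$ which is supported on $T$, has degree two and is isomorphic to a plane conic.
\end{claim}

\begin{proof}
We have $T\subset W$, so Lemma \ref{conic} applies. Let $T_0$ be the fiber supported on $T$. Every fiber which meets $W$ has a component in $Z$, so only finitely many fibers meet $W$. Since $W$ is connected, it is supported on $T$. Since $H^0(\sO_W)=\C$, the equations of $T_0$ pulled back from the base vanish on $W$.
\end{proof}

\emph{Suppose $\epsilon>2$ or $n=2$.} We check the hypothesis of Claim \ref{claim} for all $s$. If $\epsilon>2$, it follows from \eqref{sesh}. Let $n=2$ and $\epsilon\leq2$, and let $D$ be the divisorial part of $Z$. Then $s_1<1$, so $C$ is a multiple component of $D$. The class $L-\epsilon D$ is nef, being the pushforward of a nef class on a surface. If a component $R$ of multiplicity one met a multiple component, we would get
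\[
(L\cdot R)\geq\epsilon(D\cdot R)\geq\epsilon\bigl((R^2)+2\bigr)\geq\epsilon(L\cdot R),
\]
contrary to $\epsilon>1$. So $I$ has order at least two everywhere on the connected component of $Z$ containing $C$. The hypothesis again follows from \eqref{sesh}.

Take $s$ close to $\epsilon$. By \eqref{mult} and \eqref{plusone}, $v(I_{T_0})>sm-A>m$. If $n\geq3$, then $I_{T_0}$ contains an element of order one at the center of $F$, which contradicts Lemma \ref{rees}(2). If $n=2$, then form $(c)$ does not occur and $T_0$ is reduced. So $I\subset I_{T_0}$, which contradicts $v(I)=m$.

\emph{Suppose $\epsilon\leq2$ and $n\geq3$.} Then $m>A$ by \eqref{plusone}, and \eqref{bad} gives
\begin{equation}\label{small}
(n-1)m\geq(n+1)(A-1),\quad\text{strictly if }\sigma=0.
\end{equation}
If $A+u\geq m+1$, then $nA\geq(n-1)(m+1)$. By \eqref{small} this gives $A\leq2$, and $A<2$ if $\sigma=0$, contrary to $A\geq n-1+\sigma$. So $A+u\leq m$ and $s_2\leq1$.

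By \eqref{lct}, every curve $R\subset V(\sJ(I))$ has $k(R)=0$. Thus $I$ has order at least two at each point of $V(\sJ(I))$. By \eqref{sesh}, Claim \ref{claim} applies with $s=1$. Put $u_0:=v(I_{T_0})$. Then $u_0\geq m-A+1>0$ by \eqref{mult}. Since $T_0$ has embedding dimension at most two, \eqref{disc} gives $A\geq(n-2)u_0+1+\sigma$. Using \eqref{small}, we obtain
\[
(n-1)u_0\geq2(A-1)\geq2(n-2)u_0+2\sigma,
\]
where the first inequality is strict if $\sigma=0$. Hence $n<3$, a contradiction.
\end{proof}

We turn to Theorem \ref{main}. Assume that $\xi_c(Z)\leq0$ for some $c\in(0,\epsilon]$. By Lemma \ref{mean}, some Rees divisor has $\xi_c(F)\leq0$. Every such $F$ is simple by Proposition \ref{key}, so $c>n-1$. We first find a connected component $Z'$ of $Z$ such that $(X,Z')$ is on the list.

If one such $F$ has a point $x$ as its center, then $Z':=\{x\}$ is a reduced connected component of $Z$ and $c\geq n+1$. By Theorem \ref{LZ}, $X\simeq\pr^n$.

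So we may assume that all such $F$ are centered on curves. All curves of $Z$ lie in $V(\sJ(I^{n-1}))$. By Lemma \ref{chain}(2) they are smooth and rational, and their union is connected.

Let $F$ be any simple Rees divisor whose center is a curve $C$, and use the notation of Lemma \ref{curve}. Then $\sE\subset I_C/I_C^2$ has finite colength $\delta$, and $p=\ell-2+\delta$. If $\delta=0$, then $C$ is a connected component of the scheme $Z$. Let $-a$ be the least degree of a summand of $\sE$. We have $p\leq(n-1)a$ and $\ell\geq\epsilon a$. Hence $p<\ell$, that is, $\delta\leq1$. If $p\geq1$ and $\epsilon>n$, then $a\geq1$ and $na<\ell\leq(n-1)a+2-\delta$. Thus
\begin{equation}\label{line}
p\geq1\text{ and }\epsilon>n\quad\Longrightarrow\quad(\ell,p,\delta)=(n+1,n-1,0).
\end{equation}
By Lemma \ref{curve}(2), $\xi_c(F)\leq0$ is therefore possible only in the following cases:
\[
\begin{array}{c|c|c|c}
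 &(\ell,p,\delta)&\sE&\xi_c(F)\text{ has the sign of}\\\hline
\text{(i)}&(n+1,n-1,0)&\sO(-1)^{\oplus n-1}&(n+1-c)^2\\
\text{(ii)}&(2,0,0)&\sO^{\oplus n-1}&n-c\\
\text{(iii)}&(1,-1,0)&\sO^{\oplus n-2}\oplus\sO(1)&n^2-1-c^2\\
\text{(iv)}&(1,0,1)&\sO^{\oplus n-1}&n-c
\end{array}
\]
Fix $F$ with $\xi_c(F)\leq0$.

In case (i) we have $\epsilon\geq c=n+1$. By \eqref{sesh} and $\ell=n+1$, every curve $\Gamma$ through a point $x\in C$ has degree at least $(n+1)\operatorname{mult}_x\Gamma$. So $\epsilon(\{x\})\geq n+1$. By Theorem \ref{LZ}, $X\simeq\pr^n$ and $Z':=C$ is a line.

In cases (ii) and (iii) we apply Lemma \ref{nef} to $Z':=C$.

We show that case (iv) does not occur. Here $\epsilon\geq c\geq n$. Let $x\in C$ be the point at which $\sE\neq I_C/I_C^2$. In suitable formal coordinates at $x$, we have $I_C=(x_2,\dots,x_n)$ and
\[
I=(x_1x_2,x_3,\dots,x_n)\quad\text{or}\quad I=(x_1x_2,x_2^j,x_3,\dots,x_n)\text{ with }j\geq2.
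\]
The ideal $\sJ(I^{n-1/2})$ equals $I_C$ at the generic point of $C$. By \eqref{mult} for the weights $(1,1,2,\dots,2)$, it does not contain $x_2$ at $x$. Its zero scheme has no embedded points, so a second curve $C'\subset Z$ passes through $x$. Hence $I$ has the first form. So $C'$ is the center of a simple Rees divisor $F'$, whose invariants satisfy $\delta'=1$ and $p'\geq0$. The nodal curve $C\cup C'$ is then a connected component of $Z$, and $Z$ contains no other curve.

If $p'\geq1$, then \eqref{line} gives $c=\epsilon=n$. So $\xi_c(F)=0$, while $F'$ and all other Rees divisors contribute positively. This contradicts $\xi_c(Z)\leq0$. If $p'=0$, then $I/I^2$ is trivial on both $C$ and $C'$. This contradicts Lemma \ref{nef} applied to $C\cup C'$.

We have found $Z'$, and it remains to show that $Z=Z'$. In each of the four pairs, every point of $X\setminus Z'$ lies on a curve of degree $\epsilon(Z')$ which meets $Z'$. It is a line in $\pr^n$, or the image of a fiber of $\phi$ in Lemma \ref{nef}. If $Z\neq Z'$, then \eqref{sesh} gives $2\epsilon\leq\epsilon(Z')$. This is impossible, since $\epsilon\geq n+1=\epsilon(Z')$ for the first two pairs, and $2\epsilon>2n-2\geq n=\epsilon(Z')$ for the last two.

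Conversely, for the four pairs the blow up is smooth, so $\xi_c(Z)=\xi_c(F)$. Their Seshadri constants are $n+1$, $n+1$, $n$ and $n$. For the point, $\xi_c(Z)=c^n(1-\frac{c}{n+1})$. The three curves are given by rows (i)--(iii) of the table. So for the first three pairs $\xi_c(Z)\geq0$ on $(0,\epsilon]$, with equality at $c=\epsilon$. For the last pair $\xi_n(Z)<0$. This proves Theorem \ref{main}.\qed

\section{On the hypotheses}\label{examples}

Two examples explain the assumptions on $Z$. In both the blow up is smooth, and the computation of Lemma \ref{mean}(1) applies without change.

\begin{example}
The variety $X$ must be assumed smooth along $Z$. Let $X\subset\pr^{n+1}$ be the cone over a smooth quadric, and let $Z$ be its vertex. Then $A=n-1$, $m=1$ and $\epsilon=n$. Hence
\[
\xi_n(Z)=2\int_0^n(n-1-x)x^{n-1}dx=2n^n\Bigl(\frac{n-1}{n}-\frac{n}{n+1}\Bigr)<0.
\]
\end{example}

\begin{example}
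Without a bound on $\dim Z$, a destabilizing subscheme of a Fano manifold can be nonreduced. Let $D$ be the exceptional divisor of $X=\Bl_{\pr^{n-4}}\pr^n$, and let $Z=2D$. Then $\epsilon=(n-2)/2$, and $\xi_\epsilon(Z)$ is a positive multiple of
\[
\int_0^{n-2}(2-y)(3+y)^3\Bigl(1-\frac{y}{n-2}\Bigr)^{n-4}dy.
\]
As $n\to\infty$ this tends to $\int_0^\infty(2-y)(3+y)^3e^{-y}dy=-3$. So $X$ is not slope semistable along $2D$ for large $n$.
\end{example}

We do not know whether a destabilizing subscheme of dimension two in a Fano manifold must be smooth.

\end{document}
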